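\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Kato's problem without ellipticity]{Kato's square root problem for arbitrary constant coefficient operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the constant coefficient differential operators $P(D)$ on $\R^n$ for which the square root of $P(D)^*aP(D)$ has the same domain as $P(D)$ for every bounded accretive function $a$. They are exactly those that are semi-elliptic in the variables they involve. Thus Kato's conjecture holds when $P(D)$ is the heat operator, and fails when it is the wave operator, the Schr\"odinger operator, or a suitable hypoelliptic operator. We also prove a converse to the square root theorem for scalar elliptic operators of higher order. The main step is to restrict the symbol to a ruled surface and to reproduce there a discrete problem which can be solved exactly.
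\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

Let $L$ be the operator associated with a closed sectorial form on a Hilbert space. Kato \cite{K1,K2} and Lions \cite{Li} asked whether the domain of $\sqrt L$ is the domain of the form. McIntosh showed in 1972 that in general it is not \cite{Mc1}, and attention turned to differential operators with bounded measurable coefficients.

On the line the question is closely tied to Calder\'on's commutators and to the Cauchy integral on Lipschitz curves. Coifman, McIntosh and Meyer answered it positively in 1982 \cite{CMM}. Second order elliptic operators on $\R^n$ were treated by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{AHLMT}, and elliptic operators and systems of higher order by Auscher, Hofmann, McIntosh and Tchamitchian \cite{AHMT}.

\subsection{Motivation}

Ellipticity is not needed to state the problem. Write $D=-i\nabla$, let $P$ be any complex polynomial on $\R^n$, and give $P(D)$ its maximal domain in $L^2(\R^n)$. Call a function $a\in L^\infty(\R^n)$ \emph{accretive} if $\re a$ is bounded below by a positive constant. The form $\langle aP(D)u,P(D)v\rangle$ is then closed and sectorial, and it defines the operator
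\begin{equation}\label{operator}
L=P(D)^*\,a\,P(D).
\end{equation}
The question of Kato and Lions becomes whether
\begin{equation}\label{kato}
\dom\sqrt L=\dom P(D).
\end{equation}
This holds for every $P$ when $a$ is real, since $L$ is then self-adjoint. For complex $a$, a basic case outside the elliptic theory is $P(D)=D_1D_2$, the wave operator in characteristic coordinates. It is a two-parameter version of the problem solved in \cite{CMM}.

\subsection{Known estimates}

For homogeneous elliptic $P$, \eqref{kato} is contained in \cite{AHMT}. The theorems of Axelsson, Keith and McIntosh \cite{AKM} and of Auscher, Axelsson and McIntosh \cite{AAM} allow more general constant coefficient systems. They still assume that on its range the system controls all derivatives of top order; see hypothesis (H3) in \cite{AAM}. There are also square root theorems for subelliptic \cite{BEM}, parabolic \cite{AEN} and kinetic \cite{N} operators. Each of these uses a single family of balls adapted to the operator.

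We know of no earlier result on \eqref{kato} with general accretive $a$ when $P(D)$ is the wave or the Schr\"odinger operator, and of no earlier counterexample of the form \eqref{operator}. Nor have we seen this case of the question of Kato and Lions singled out in print.

\subsection{Result}

We call $P$ \emph{semi-elliptic} if there are linear coordinates, a number $0\le d\le n$ and positive integers $m_1,\dots,m_d$ such that
\begin{equation}\label{semi}
1+|P(\xi)|\sim 1+\sum_{j=1}^d|\xi_j|^{m_j},\qquad \xi\in\R^n.
\end{equation}
Note that we allow $d<n$, in which case $P$ does not depend on the remaining variables.

\begin{theorem}\label{main}
Let $P$ be a complex polynomial on $\R^n$. Then \eqref{kato} holds for every accretive $a$ if and only if $P$ is semi-elliptic.

Moreover there is one accretive function $a_*$ on $\R^n$ such that
$$\dom P(D)\not\subseteq\dom\sqrt{P(D)^*a_*P(D)}$$
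for every $P$ that is not semi-elliptic.
\end{theorem}

The heat symbol $i\xi_2+\xi_1^2$ is semi-elliptic. The symbols $\xi_1\xi_2$ and $\xi_2-\xi_1^2$ are not, and neither is the hypoelliptic symbol $\xi_1^6+\xi_1^4\xi_2^4+\xi_2^6$.

For homogeneous symbols we can also treat several polynomials at once. This gives a converse to the theorem of \cite{AHMT} for scalar equations.

\begin{theorem}\label{second}
Let $P=(P_1,\dots,P_l)$ be a column of homogeneous polynomials of the same degree $m\ge1$. The following are equivalent.
\begin{itemize}
\item[a)] $L=P(D)^*AP(D)$ satisfies \eqref{kato} for every bounded measurable $l\times l$ matrix function $A$ with uniformly positive definite real part.
\item[b)] In suitable linear coordinates $P$ depends only on $\xi'=(\xi_1,\dots,\xi_d)$, and $P(\xi)\ne0$ whenever $\xi'\neq0$.
\end{itemize}
\end{theorem}

\subsection{Approach}

The positive halves of both theorems are routine. One follows from \cite{AHMT}, and the other from the adapted martingales of Coifman, Jones and Semmes \cite{CJS}. The new part is necessity.

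We do not study $P$ as a function of $n$ variables. We restrict it to a ruled surface on which it behaves like a monomial $r^p\theta^q$ with $p,q\ge1$. A wave with carrier parameter $r$ then stays in the region $t|P|\le1$ as long as its envelope has frequency at most about $(tr^p)^{-1/q}$. For one and the same $t$, different carriers therefore see the coefficient at very different resolutions. We use this to pass a wave down a chain of carriers, amplifying it at each step on a small set. The small set changes with $t$, so the resolvents stay bounded while the square function becomes large.

The discrete problem behind this is a failure of quasi-orthogonality of Galerkin approximations, a property studied in numerical analysis; see Feischl \cite{F}. We move it from a torus to $\R^n$ by two classical devices. Independent variables are replaced by widely separated frequencies as in Bourgain \cite{B}, and we average over translations as in Calder\'on \cite{C}.

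\section{Notation}

The relation $A\lesssim B$ means $A\le CB$ with a constant independent of the functions and scales involved, and $A\sim B$ means $A\lesssim B\lesssim A$. Norms without a subscript are $L^2$ norms or operator norms. The circle $\T=\R/2\pi\Z$ and its powers carry normalized Haar measure.

In order to treat both theorems together we let $P$ take values in $\C^l$, so that Theorem \ref{main} concerns $l=1$. We also write $P$ for the operator $P(D)$, and we put
$$H=(PP^*)^{1/2}.$$
The symbol of $H$ is $|P(\xi)|\Pi(\xi)$, where $\Pi(\xi)$ is the orthogonal projection of $\C^l$ onto $\C P(\xi)$. The letters $a$ and $b$ denote scalar coefficients.

\section{Symbol}\label{symbol}

Let $\xi(r)$ be a curve in $\R^n$ whose coordinates are polynomials in $r$, let $\zeta\in\R^n$, and put
\begin{equation}\label{F}
F(r,\theta)=P(\xi(r)+\theta\zeta).
\end{equation}
For $\gamma>0$ we give the monomial $r^i\theta^j$ the weight $i+\gamma j$.

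\begin{definition}
We say that $P$ has a mixed vertex if $\xi(r)$, $\zeta$ and $\gamma$ can be chosen so that $F$ has a unique term of largest weight, and this term is $c\,r^p\theta^q$ with $p,q\ge1$ and $c\in\C^l\setminus\{0\}$. The vertex is called straight if $\xi(r)=r\xi^0$ for some $\xi^0\in\R^n$.
\end{definition}

For example, if $P=\xi_2-\xi_1^2$, $\xi(r)=(r,r^2)$ and $\zeta=(1,0)$, then $F=-2r\theta-\theta^2$, and any $\gamma<1$ exhibits a mixed vertex.

\begin{lemma}\label{algebra}
A scalar polynomial without a mixed vertex is semi-elliptic.
\end{lemma}

\begin{proof}
We may assume that $P$ is not constant. Let $m(\zeta)$ be the degree in $\theta$ of $P(\xi+\theta\zeta)$, viewed as a polynomial in $(\xi,\theta)$. Choose a basis $e_1,\dots,e_n$ of $\R^n$ for which $\sum_jm(e_j)$ is minimal, and put $m_j=m(e_j)$. Order it so that $m_j\ge1$ exactly when $j\le d$. Then $P$ is a polynomial on $\R^d$.

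We claim that for every $j\le d$ and every polynomial curve on which $P$ is not constant,
\begin{equation}\label{degrees}
\deg(\partial_jP)(\xi(r))\le\Big(1-\frac1{m_j}\Big)\deg P(\xi(r)).
\end{equation}
Suppose not. Put $p_0=\deg P(\xi(r))$, $\zeta=e_j$ and $\gamma=p_0/m_j$. In $F$ all pure powers of $r$ and all pure powers of $\theta$ have weight at most $p_0$, while some term linear in $\theta$ has larger weight. If we replace $\gamma$ by a nearby irrational number, the term of largest weight becomes unique and is not a pure power. This is a mixed vertex, so \eqref{degrees} holds.

Let $K=m_1\cdots m_d$. Give $\xi_j$ the degree $k_j=K/m_j$, and write $\delta_r\xi=(r^{k_j}\xi_j)_{j\le d}$. Let $P_0$ be the part of $P$ of highest weighted degree, and call this degree $K'$. Some term of $P$ contains $\xi_1^{m_1}$, so $K'\ge K$. Choose $j$ and $\eta\in\R^d$ with $P_0(\eta)\,\partial_jP_0(\eta)\ne0$. On the curve $\delta_r\eta$, \eqref{degrees} reads $K'-k_j\le(1-1/m_j)K'$. Hence $K'=K$.

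It remains to show that $P_0$ has no zero in $\R^d\setminus\{0\}$, since \eqref{semi} then follows by homogeneity. Let $P_0(\eta)=0$. Let $Q$ be the part of $P_0(\eta+\cdot)$ of lowest weighted degree $\mu$, so that $0<\mu\le K$. Choose $j$ and $\eta'\in\R^d$ with $Q(\eta')\,\partial_jQ(\eta')\ne0$, and consider the polynomial curve
$$\xi(r)=\delta_{r^{K+1}}\big(\eta+\delta_{1/r}\eta'\big).$$
Because $\mu<K+1$, the terms of $P-P_0$ do not affect the leading powers of $r$, and
\begin{align*}
\deg P(\xi(r))&=(K+1)K-\mu,\\
\deg(\partial_jP)(\xi(r))&=(K+1)(K-k_j)-(\mu-k_j).
\end{align*}
Now \eqref{degrees} gives $k_j\le\mu/m_j$, that is, $\mu=K$. Therefore $P_0(\eta+\cdot)=P_0$, and so $\sum_j\eta_j\partial_jP_0=0$.

Separating this identity by weighted degree, we see that $\partial_\zeta P_0=0$ for each of the vectors $\zeta=\sum_{j:\,m_j=m}\eta_je_j$. The operator $\partial_\zeta^m$ lowers the weighted degree by $K$, so it also annihilates $P-P_0$. Thus $m(\zeta)<m$. If $\zeta$ were not zero, we could exchange it for one of the $e_j$ with $m_j=m$ and lower $\sum_j m(e_j)$. So all these vectors vanish, and $\eta=0$.
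\end{proof}

\begin{lemma}\label{straight}
If $P$ is as in Theorem \ref{second} and b) fails, then $P$ has a straight mixed vertex.
\end{lemma}

\begin{proof}
The vectors $\eta\in\R^n$ with $P(\eta+\cdot)=P$ form a subspace. Since b) fails, $P$ has a real zero $\xi^0$ outside this subspace. The lowest homogeneous part $Q$ of $P(\xi^0+\cdot)$ therefore has a degree $q$ with $0<q<m$. Choose $\zeta$ with $Q(\zeta)\ne0$. Then $P(r\xi^0+\theta\zeta)$ is the sum of $Q(\zeta)r^{m-q}\theta^q$ and multiples of $r^{m-j}\theta^j$ with $j>q$. Take $\gamma=1/2$.
\end{proof}

\section{Square Function}\label{square}

We use two standard facts about the operator $L$ of a closed sectorial form with nonnegative real part. First, $\phi\in\dom\sqrt L$ if and only if the integral below is finite, and then
\begin{equation}\label{quadratic}
\|\phi\|^2+\|\sqrt L\phi\|^2\sim\|\phi\|^2+\int_0^1\|tL(1+t^2L)^{-1}\phi\|^2\,\frac{dt}t.
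\end{equation}
See \cite{Mc2} or \cite[Chapters 3 and 4]{Lu}. Second, if the form domain is contained in both $\dom\sqrt L$ and $\dom\sqrt{L^*}$, then the three spaces coincide \cite{K2,Li}.

Let $L=P^*aP$. The function $b=1/a$ is also accretive. Define
$$\Theta_t^b=tH(b+t^2H^2)^{-1}.$$
Let $\phi\in\dom P$, $y=(1+t^2L)^{-1}\phi$ and $v=aPy$. Then $t^2P^*v=\phi-y$, and applying $P$ gives $(b+t^2H^2)v=P\phi$. Since $Ly=P^*v$ and $\|P^*v\|=\|Hv\|$, we obtain
$$\|tL(1+t^2L)^{-1}\phi\|=\|\Theta_t^bP\phi\|.$$
Let $C(b)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{Cb}
\int_0^1\|\Theta_t^bP\phi\|^2\,\frac{dt}t\le C(b)\big(\|\phi\|^2+\|P\phi\|^2\big),\qquad\phi\in\dom P.
\end{equation}
By \eqref{quadratic} and the closed graph theorem,
\begin{equation}\label{criterion}
\dom P\subseteq\dom\sqrt L\quad\Longleftrightarrow\quad C(b)<\infty.
\end{equation}

Write $S=tH$, and suppose $\re b\ge1$. If $(b+S^2)z=y+Sy'$, then pairing with $z$ and taking real parts gives
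\begin{equation}\label{energy}
\|z\|^2+\|Sz\|^2\le\|y\|^2+\|y'\|^2.
\end{equation}
For a general accretive $b$ the same holds with a constant. Hence $(b+S^2)^{-1}$ remains bounded, uniformly in $t$, after multiplication by $S$ on either side or on both sides.

Our counterexamples belong to the class
$$\mathcal B=\{b\in L^\infty(\R^n):\ \re b=1,\ |\im b|\le24\}.$$

\begin{lemma}\label{universal}
There is $b_*\in\mathcal B$ such that $C(b_*)=\sup_{b\in\mathcal B}C(b)$ for every $P$.
\end{lemma}

\begin{proof}
Take a sequence $(b_k)$ which is dense in $\mathcal B$ for the $L^1_{\mathrm{loc}}$ topology and repeats each of its terms infinitely often. Take disjoint balls $B(x_k,k)$. Let $b_*=b_k(\cdot-x_k)$ on $B(x_k,k)$ and $b_*=1$ elsewhere. Every $b\in\mathcal B$ is then the $L^1_{\mathrm{loc}}$ limit of a sequence of translates $b'$ of $b_*$. Along this sequence
$$(\Theta_t^{b'}-\Theta_t^b)f=\Theta_t^{b'}(b-b')(b+t^2H^2)^{-1}f\longrightarrow0$$
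in $L^2$, for every $t$ and $f$. Since $C(b')=C(b_*)$, Fatou's lemma gives $C(b)\le C(b_*)$.
\end{proof}

Lower bounds will come from the following test.

\begin{lemma}\label{test}
Let $S\ge0$ be self-adjoint on a Hilbert space, and let $b$ be an operator with $\re b\ge1$ and $\|b\|\le25$. Let $u\in\dom S^2$, and let $\rho$ lie in the spectral subspace of $S$ for $[50,\infty)$. Then for every $f$,
$$\|S(b+S^2)^{-1}f\|\ge\tfrac12\|S^{-1}\rho\|-2\|Su\|-\|f-bu-\rho\|.$$
\end{lemma}

\begin{proof}
Put $z=(b+S^2)^{-1}\rho$. We have
$$(b+S^2)^{-1}f=z+u+(b+S^2)^{-1}\big(f-bu-\rho-S^2u\big).$$
By \eqref{energy} it is therefore enough to show that $\|Sz\|\ge\frac12\|S^{-1}\rho\|$. By \eqref{energy} again, $\|z\|\le\|S^{-1}\rho\|$. Hence
$$\|S^{-1}\rho\|^2=\langle bz,S^{-2}\rho\rangle+\langle Sz,S^{-1}\rho\rangle\le\tfrac{25}{50}\|S^{-1}\rho\|^2+\|Sz\|\,\|S^{-1}\rho\|,$$
which gives the claim.
\end{proof}

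\section{Discretization}\label{discretization}

For a semi-elliptic symbol the square function is controlled by a martingale.

\begin{proposition}\label{positive}
If $P$ is scalar and semi-elliptic, then $C(b)<\infty$ for every accretive $b$.
\end{proposition}

\begin{proof}
Use the coordinates of \eqref{semi}. The case $d=0$ is trivial. For $k\ge0$ let $E_k$ average in the variables $x_1,\dots,x_d$ over the dyadic boxes with sides $2^{-\lfloor k/m_j\rfloor}$.

On the line, the averaging operator $E$ over dyadic intervals of length $h$ satisfies
$$\|(1-E)g\|\lesssim h^\sigma\||D|^\sigma g\|,\qquad\||D|^\sigma Eg\|\lesssim h^{-\sigma}\|g\|,\qquad0<\sigma<\tfrac12.$$
Both bounds follow from $\||D|^\sigma g\|^2\sim\iint|g(x)-g(y)|^2|x-y|^{-1-2\sigma}\,dx\,dy$. Put $\delta=1/(4\max_jm_j)$ and apply them in $x_j$ with $\sigma=m_j\delta$. By \eqref{semi} we get
\begin{equation}\label{JB}
\|(1-E_k)g\|\lesssim2^{-k\delta}\|(1+H)^\delta g\|,\qquad\|H^\delta E_kg\|\lesssim2^{k\delta}\|g\|.
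\end{equation}

Given $f\in L^2$, we follow \cite{CJS} and put $u_k=E_kf/E_kb$, $f_0=u_0$ and $f_k=u_k-u_{k-1}$. Then $f=\sum_kbf_k$ and $f_k=E_kf_k$. For $k\ge1$ we have $E_{k-1}(bf_k)=0$ and
$$|f_k|\lesssim|(E_k-E_{k-1})f|+|(E_k-E_{k-1})b|\,|E_{k-1}f|.$$
Since $b$ is bounded, the dyadic Carleson embedding theorem yields $\sum_k\|f_k\|^2\lesssim\|f\|^2$.

Let $0<t\le1$ and write $\Theta_t=\Theta_t^b$. By \eqref{energy}, $\|(1+tH)\Theta_t^*\|\lesssim1$. The first bound in \eqref{JB} then gives $\|(1-E_{k-1})\Theta_t^*\|\lesssim(2^kt)^{-\delta}$, so that
$$\|\Theta_t(bf_k)\|\lesssim(2^kt)^{-\delta}\|f_k\|,\qquad k\ge1.$$
On the other hand $\|\Theta_t(bg)\|\lesssim\|g\|$. For $g\in\dom H^2$ the identity $\Theta_t(bg)=tHg-\Theta_t\,t^2H^2g$ also gives $\|\Theta_t(bg)\|\lesssim\|tHg\|$. Splitting $g$ spectrally at $H=1/t$, we find $\|\Theta_t(bg)\|\lesssim\|(tH)^\delta g\|$. The second bound in \eqref{JB} now gives
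$$\|\Theta_t(bf_k)\|\lesssim(2^kt)^{\delta}\|f_k\|,\qquad k\ge0.$$
Use the first estimate when $2^kt>1$ and the second otherwise. By Schur's test,
$$\int_0^1\|\Theta_tf\|^2\,\frac{dt}t\lesssim\sum_k\|f_k\|^2\lesssim\|f\|^2.\qedhere$$
\end{proof}

\section{Discrete Operator}\label{discrete}

A mixed vertex leads to a different discrete problem. Let $N\ge1$, let $\mathcal J\subset[0,N+1)$ be a finite set of real numbers, and consider the torus
$$X=\T^{N+1}\times\T^{\mathcal J}.$$
Its frequencies are the pairs $(\kappa,\nu)$ with $\kappa=(\kappa_0,\dots,\kappa_N)\in\Z^{N+1}$ and $\nu\in\Z^{\mathcal J}$. Let $\mathbf e_0,\dots,\mathbf e_N$ be the unit vectors of $\Z^{N+1}$. For $\nu\neq0$, let $\tp(\nu)$ be the largest $j\in\mathcal J$ with $\nu_j\ne0$.

\begin{definition}\label{lowhigh}
Let $0<T<1$. A frequency $(\kappa,\nu)$ with $\sum_s\kappa_s=1$ and $\nu\ne0$ is called
\begin{itemize}
\item $T$-low, if $\kappa=\mathbf e_s$ and $\tp(\nu)<s+T$ for some $s$;
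\item $T$-high of the first kind, if $\kappa=\mathbf e_s$ and $\tp(\nu)\ge s+T$ for some $s$;
\item $T$-high of the second kind, if for some $1\le s\le N$ we have $\kappa_{s-1}\ne0$, $\kappa_{s'}=0$ for all $s'>s$, and $\tp(\nu)\ge s$;
\item $T$-critical, if $\kappa=\mathbf e_N$, $\tp(\nu)=N+T$ and $\nu_{N+T}=1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{model}
For every $N\ge1$ there are finite sets $\mathcal J\subset[0,N+1)$ and $\mathcal T\subset(0,1)$, a character $f$ of $X$, and a Borel function $b$ on $X$ with $\re b=1$ and $|\im b|\le24$, such that the following holds.
\begin{itemize}
\item[a)] For $T\in\mathcal T$ and $0\le s\le N$, we have $s+T\in\mathcal J$ if and only if $s=N$.
\item[b)] For every $T\in\mathcal T$ the frequency of $f$ is $T$-low, and
$$f=bu_T+\rho_T,$$
where $u_T\in L^2(X)$ has only $T$-low frequencies and $\rho_T\in L^2(X)$ has only $T$-high frequencies.
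\item[c)] The part $\rho_T^*$ of $\rho_T$ with $T$-critical frequencies is not zero, and
$$\sum_{T\in\mathcal T}\|\rho_T^*\|^2\ge2^{N-2}.$$
\end{itemize}
\end{theorem}

\noindent The proof occupies sections \ref{trees} and \ref{proofmodel}. In sections \ref{frequency} and \ref{transfer} we derive the following consequence.

\begin{proposition}\label{negative}
Suppose that $P$ is scalar and has a mixed vertex, or that $P$ is $\C^l$-valued and has a straight mixed vertex. Then $\sup_{b\in\mathcal B}C(b)=\infty$.
\end{proposition}

Granting this, we deduce the main theorems. Let $a_*=1/b_*$, with $b_*$ as in Lemma \ref{universal}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be semi-elliptic. Proposition \ref{positive} and \eqref{criterion}, applied to $a$ and to $\overline a$, show that $\dom P$ is contained in $\dom\sqrt L$ and in $\dom\sqrt{L^*}$. This gives \eqref{kato}.

If $P$ is not semi-elliptic, it has a mixed vertex by Lemma \ref{algebra}. Then $C(b_*)=\infty$ by Proposition \ref{negative} and Lemma \ref{universal}, and \eqref{criterion} finishes the proof.
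\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If b) fails, the same argument with Lemma \ref{straight} shows that \eqref{kato} fails for $A=a_*I$.

Assume b), and write $x=(x',x'')$ accordingly. For fixed $x''$ the form of $L$ is a homogeneous form of order $m$ on $\R^d$ with bounded coefficients, and its real part dominates $\|\nabla_{x'}^mu\|^2$. By \cite{AHMT} (see also \cite[Section 2.1]{AAM}), the square root of the operator of such a form has domain $W^{m,2}(\R^d)$, and its norm on $u$ is comparable to $\|\nabla^m_{x'}u\|$. The constants depend only on $d$, $m$ and the upper and lower bounds of the form. The resolvents of $L$ act separately for each $x''$, so we may integrate \eqref{quadratic} in $x''$ and obtain $\dom P\subseteq\dom\sqrt L$. The same holds for $L^*$, and a) follows.
\end{proof}

\section{Trees}\label{trees}

Consider the words $w$ of length $0\le|w|\le N$ in the letters $1,\dots,16$. The words $w1,\dots,w16$ are the children of $w$, and the words of length $N$ are the leaves. Attach to each word an interval $[x_w,y_w]\subset(0,1)$ of positive length. We require that the intervals of the children of $w$ be disjoint, lie in $(x_w,y_w)$, and be arranged from left to right. Put
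$$\mathcal J=\{1,\dots,N\}\cup\bigcup_w\{|w|+x_w,\ |w|+y_w\},\qquad\mathcal T=\{y_v:\ |v|=N\}.$$
Part a) of Theorem \ref{model} holds because the intervals are strictly nested.

Let $z_0,\dots,z_N$ be the coordinate characters of $\T^{N+1}$, and let $\omega_j$, $j\in\mathcal J$, be the coordinates of $\T^{\mathcal J}$. Let $\tau$ be the function on $\T$ which equals $1$ on $(-\frac\pi4,\frac\pi4)$, equals $-1$ on $(\frac{3\pi}4,\frac{5\pi}4)$, and vanishes elsewhere. Then
\begin{equation}\label{tau}
\int_\T\tau=0,\qquad\int_\T|\tau|=\frac12,\qquad\int_\T\frac{|\tau|}{1+8i\tau}=\frac1{130}.
\end{equation}
The first Fourier coefficient of $\tau$ is $\sqrt2/\pi$, and that of $|\tau|$ is $0$. Define
$$\sigma_w=\exp(i\omega_{|w|+x_w}),\qquad\tau_w=\tau(\omega_{|w|+y_w}).$$
For $1\le s\le N$ let $\ell_s$ be a Borel function of $\omega_s$ which is uniformly distributed on $\{1,\dots,16\}$. The functions $\sigma_w$, $\tau_w$ and $\ell_s$ depend on distinct coordinates, so they are independent.

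Starting from $\Omega_\emptyset=X$, define
$$\Omega_w'=\Omega_w\cap\{\tau_w=0\},\qquad\Omega_{wk}=\Omega_w'\cap\{\ell_{|w|+1}=k\}.$$
Then $|\Omega_w|=32^{-|w|}$, and $1_{\Omega_w}$ depends only on the $\omega_j$ with $j\le|w|$. The sets $\Omega_w$ belonging to words of the same length are disjoint, and all the sets $\Omega_w\setminus\Omega_w'$ are pairwise disjoint. Put
$$h=8\sum_{|w|\ge1}1_{\Omega_w}\tau_w,\qquad g_s=8\sum_{|w|=s}1_{\Omega_w}|\tau_w|\sigma_w\quad(1\le s\le N),$$
and finally
\begin{equation}\label{b}
b=1+ih+i\sum_{s=1}^N\big(g_s\,z_s\overline{z_{s-1}}+\overline{g_s}\,\overline{z_s}z_{s-1}\big),\qquad f=z_0\sigma_\emptyset.
\end{equation}
At each point of $X$ at most one word contributes. Hence $\re b=1$ and $|\im b|\le24$.

As we shall see, the wave on $\Omega_w$ is amplified while $x_w<T\le y_w$. The variable $\sigma_w$ switches the amplification on, and $\tau_w$ switches it off.

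\section{Proof of the Discrete Operator Theorem}\label{proofmodel}

It remains to establish parts b) and c) of Theorem \ref{model}.

\begin{proof}
Fix a leaf $v$ and let $T=y_v$. Since $x_\emptyset<T$, the frequency of $f$ is $T$-low. Let $v_s$ be the initial segment of $v$ of length $s$, and put $\Sigma_s=\sigma_{v_0}\cdots\sigma_{v_s}$. For $1\le s\le N$ let $\mathcal W_s$ be the set of children of $v_{s-1}$ to the left of $v_s$, and let $\mathcal W_0=\mathcal W_{N+1}=\emptyset$.

Let $\E_s$ integrate out all coordinates $\omega_j$ with $j\ge s+T$. Among the children of $v_{s-1}$ it acts as follows. For $w\in\mathcal W_s$ it keeps both $\sigma_w$ and $\tau_w$. For $w=v_s$ it keeps $\sigma_w$ and integrates out $\tau_w$. For the remaining children it integrates out both.

We look for $u_T$ in the form $\sum_{s=0}^Nz_sU_s$, where
\begin{equation}\label{U}
U_s=A_s\Sigma_s1_{\Omega_{v_s}}-A_{s-1}\Sigma_{s-1}\sum_{w\in\mathcal W_s}1_{\Omega_w}\frac{8i|\tau_w|\sigma_w}{1+8i\tau_w}
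\end{equation}
and $A_0,\dots,A_N$ are numbers to be chosen. We set $A_{-1}=A_{N+1}=0$ and $g_0=g_{N+1}=0$. Every term of $u_T$, and of $bu_T$, contains $\sigma_\emptyset$ to the first power. So all frequencies that occur satisfy $\nu\ne0$ and $\sum_s\kappa_s=1$. Since $\E_sU_s=U_s$, all frequencies of $u_T$ are $T$-low.

\medskip
\emph{Cross terms.} Multiplying out, we get $bu_T=\sum_sz_sY_s+Y$, where
$$Y_s=(1+ih)U_s+ig_sU_{s-1}+i\overline{g_{s+1}}U_{s+1}$$
and
$$Y=i\sum_{s=1}^N\Big(\sum_{k\ne s-1}g_sU_k\,z_kz_s\overline{z_{s-1}}+\sum_{k\ne s}\overline{g_s}U_k\,z_k\overline{z_s}z_{s-1}\Big).$$
We claim that all frequencies of $Y$ are high of the second kind. If $k>s$, then $U_k$ is supported in $\Omega'_{v_s}$, where $g_s$ vanishes. So only $k\le s$ matters. In each such term the exponent of $z_{s-1}$ is not zero, and no $z_{s'}$ with $s'>s$ occurs.

Now expand $g_s$ as a sum over the words of length $s$. If $k<s$, the summand belonging to $w$ depends on $\sigma_w$ only through a factor $\sigma_w$ or $\overline{\sigma_w}$. The case $k=s$ occurs only in the first inner sum, and there the factor is $\sigma_w^2$. In all cases $\nu_{s+x_w}\ne0$, so $\tp(\nu)\ge s$. This proves the claim.

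\medskip
\emph{Main terms.} We compute $\E_sY_s$. If $\tau_w$ is integrated out, then $\E_s(1_{\Omega_w}\tau_w)=0$. The terms of $h$ with $|w|<s$ vanish on the support of $U_s$. Hence $\E_sh=0$ on $\Omega_{v_s}$, and $\E_sh=8\tau_w$ on $\Omega_w$ for $w\in\mathcal W_s$. This gives
$$\E_s\big((1+ih)U_s\big)=A_s\Sigma_s1_{\Omega_{v_s}}-8iA_{s-1}\Sigma_{s-1}\sum_{w\in\mathcal W_s}1_{\Omega_w}|\tau_w|\sigma_w.$$
On the support of $g_s$ we have $U_{s-1}=A_{s-1}\Sigma_{s-1}1_{\Omega'_{v_{s-1}}}$. So by \eqref{tau},
$$\E_s(ig_sU_{s-1})=4iA_{s-1}\Sigma_s1_{\Omega_{v_s}}+8iA_{s-1}\Sigma_{s-1}\sum_{w\in\mathcal W_s}1_{\Omega_w}|\tau_w|\sigma_w.$$
For $s<N$ the third term is
$$i\overline{g_{s+1}}U_{s+1}=8iA_{s+1}\Sigma_s1_{\Omega_{v_{s+1}}}|\tau_{v_{s+1}}|+64A_s\Sigma_s\sum_{w\in\mathcal W_{s+1}}1_{\Omega_w}\frac{|\tau_w|}{1+8i\tau_w}.$$
For every child $w$ of $v_s$ we have $\E_s1_{\Omega_w}=\frac1{32}1_{\Omega_{v_s}}$. By \eqref{tau} and independence,
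$$\E_s(i\overline{g_{s+1}}U_{s+1})=\Big(\frac i8A_{s+1}+\frac{\#\mathcal W_{s+1}}{65}A_s\Big)\Sigma_s1_{\Omega_{v_s}}.$$
When the three terms are added the sums over $\mathcal W_s$ cancel, and we are left with
\begin{equation}\label{recurrence}
\E_sY_s=\Big[4iA_{s-1}+\Big(1+\frac{\#\mathcal W_{s+1}}{65}\Big)A_s+\frac i8A_{s+1}\Big]\Sigma_s1_{\Omega_{v_s}}.
\end{equation}

Define real numbers $Z_N,\dots,Z_0$ by
$$Z_N=1,\qquad Z_s=1+\frac{\#\mathcal W_{s+1}}{65}+\frac1{2Z_{s+1}}.$$
Since $\#\mathcal W_{s+1}\le15$, they all lie in $[1,2]$. Put
$$A_0=\frac1{Z_0},\qquad A_s=-\frac{4i}{Z_s}A_{s-1}\quad(1\le s\le N).$$
The bracket in \eqref{recurrence} then equals $4iA_{s-1}+Z_sA_s$, which is $1$ for $s=0$ and $0$ for $s\ge1$. Thus $\sum_sz_s\E_sY_s=f$, and
$$\rho_T:=f-bu_T=-\sum_{s=0}^Nz_s(Y_s-\E_sY_s)-Y.$$
The frequencies of the sum over $s$ are $T$-high of the first kind. This proves b).

\medskip
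\emph{The critical part.} Each term of $Y$ contains some $z_s$ with a negative exponent, so the critical frequencies come from $z_NY_N$ alone. The terms of $Y_N$ that depend on $\omega_{N+T}$ are
$$8i\,\Sigma_N1_{\Omega_v}\big(A_N\tau_v+A_{N-1}|\tau_v|\big),$$
and they depend on no later coordinate. Take the first Fourier coefficient in $\omega_{N+T}$. Since $|A_N|\ge2^{N-1}$, we get
$$\|\rho_T^*\|^2=\frac{128}{\pi^2}|A_N|^2|\Omega_v|\ge4^{N-1}32^{-N}.$$
There are $16^N$ leaves, and c) follows.
\end{proof}

\section{Frequency estimates}\label{frequency}

Let $P$ have a mixed vertex, with $\xi(r)$, $\zeta$, $\gamma$, $F$ and $c\,r^p\theta^q$ as in section \ref{symbol}. Fix $N$, and take $\mathcal J$ and $\mathcal T$ from Theorem \ref{model}. We now assign a point of $\R^n$ to each frequency of $X$.

For positive numbers $\alpha_0,\dots,\alpha_N$ and $\beta_j$, $j\in\mathcal J$, write
$$W(s,j)=p\alpha_s+q\beta_j,\qquad\lambda_T=W(N,N+T).$$
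We can choose these numbers so that, for all $s$, $j$ and $T\in\mathcal T$:
\begin{itemize}
\item[(i)] $\alpha_s$ is strictly decreasing in $s$, and $\beta_j$ is strictly increasing in $j$;
\item[(ii)] $c\,r^p\theta^q$ is the unique term of $F$ of largest weight when $r$ has weight $\alpha_s$ and $\theta$ has weight $\beta_j$;
\item[(iii)] $W(s,j)<\lambda_T$ if $j<s+T$, and $W(s,j)>\lambda_T$ if $j>s+T$;
\item[(iv)] $\alpha_{s-1}-\alpha_s+W(s,j)>\lambda_T$ if $j\ge s\ge1$;
\item[(v)] all the $\alpha_s$ and $\beta_j$ are linearly independent over $\mathbb Q$.
\end{itemize}
Indeed, let $\{j\}$ be the fractional part of $j$, and for a small $\epsilon>0$ put
$$\alpha_s=1-\epsilon s,\qquad\beta_j=\gamma+\frac\epsilon q\big(p\lfloor j\rfloor+\{j\}\big).$$
Then $W(s,j)-\lambda_T=\epsilon\big(p(\lfloor j\rfloor-s)+\{j\}-T\big)$, and (i)--(iv) hold. These are finitely many strict inequalities, so a small perturbation gives (v) as well. By (i) the numbers $\lambda_T$ are distinct.

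For large $R$ define
$$\Xi=\Xi_R(\kappa,\nu)=\sum_{s=0}^N\kappa_s\,\xi(R^{\alpha_s})+\Big(\sum_{j\in\mathcal J}\nu_jR^{\beta_j}\Big)\zeta.$$

\begin{lemma}\label{freq}
Fix $T\in\mathcal T$ and a frequency $(\kappa,\nu)$ that is $T$-low or $T$-high. As $R\to\infty$ we have $|P(\Xi)|\to\infty$, and the following holds.
\begin{itemize}
\item[a)] If the frequency is $T$-low, then $R^{-\lambda_T}|P(\Xi)|\to0$.
\item[b)] If it is $T$-high, then $\liminf R^{-\lambda_T}|P(\Xi)|\ge|c|$. If it is $T$-critical, the limit exists and equals $|c|$.
\item[c)] If the vertex is straight, the angle between $P(\Xi)$ and the line $\C c$ tends to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=\tp(\nu)$ and $\theta=\sum_j\nu_jR^{\beta_j}$. By (i), $\theta=\nu_JR^{\beta_J}(1+o(1))$. If $\kappa=\mathbf e_s$, then (ii) gives
$$P(\Xi)=F(R^{\alpha_s},\theta)=\nu_J^q\,R^{W(s,J)}(c+o(1)).$$
Recall that $J=s+T$ is possible only when $s=N$. Together with (iii), this gives the statements on $|P(\Xi)|$ for low frequencies and for high frequencies of the first kind, including the critical ones.

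Let the frequency be high of the second kind, with $s$ as in Definition \ref{lowhigh}. Then $P(\Xi)=\Phi(R^{\alpha_0},\dots,R^{\alpha_s},\theta)$, where $\Phi$ is the polynomial
$$\Phi(r_0,\dots,r_s,\theta)=P\Big(\sum_{k=0}^s\kappa_k\,\xi(r_k)+\theta\zeta\Big).$$
Since $\sum_k\kappa_k=1$, the chain rule gives
$$\frac{\partial\Phi}{\partial r_{s-1}}(r,\dots,r,\theta)=\kappa_{s-1}\frac{\partial F}{\partial r}(r,\theta).$$
The right-hand side contains $r^{p-1}\theta^q$ with a nonzero coefficient. Hence $\Phi$ contains a monomial which is the product of $r_{s-1}\theta^q$ and $p-1$ factors taken from $r_0,\dots,r_s$. By (i), this monomial grows at least like $R^{\alpha_{s-1}-\alpha_s+W(s,J)}$. By (v), different monomials of $\Phi$ grow like different powers of $R$, so the largest one is not cancelled. Now (iv) shows that $R^{-\lambda_T}|P(\Xi)|\to\infty$.

If the vertex is straight, then $P(\Xi)=F(r,\theta)$ with $r=\sum_s\kappa_sR^{\alpha_s}$. Here $|r|\sim R^{\alpha_s}$, where $s$ is the first index with $\kappa_s\ne0$. By (ii), $P(\Xi)=r^p\theta^q(c+o(1))$, which proves c).
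\end{proof}

\section{Proof of Proposition \ref{negative}}\label{transfer}

We combine Theorem \ref{model} with Lemmas \ref{test} and \ref{freq}.

\begin{proof}
Fix $N$ and the objects of Theorem \ref{model}. Let $\eta=10^{-4}\min_T\|\rho_T^*\|$. For each $T\in\mathcal T$ choose finite partial sums $u_T'$ and $\rho_T'$ of the Fourier series of $u_T$ and $\rho_T$ such that
$$\|f-bu_T'-\rho_T'\|\le\eta,\qquad\|\rho_T-\rho_T'\|\le\eta.$$
Only finitely many frequencies occur in $f$, the $u_T'$ and the $\rho_T'$. We keep them fixed and let $R\to\infty$.

Define a homomorphism $\Lambda:\R^n\to X$ by
$$\Lambda x=\Big(\big(\xi(R^{\alpha_s})\cdot x\big)_{0\le s\le N},\ \big(R^{\beta_j}\zeta\cdot x\big)_{j\in\mathcal J}\Big).$$
For a function $G$ on $X$ and $\omega\in X$, put $G^\omega(x)=G(\omega+\Lambda x)$. Then $b^\omega\in\mathcal B$ for every $\omega$. If $G$ is the character with frequency $(\kappa,\nu)$, then $G^\omega(x)=G(\omega)e^{i\Xi\cdot x}$ with $\Xi=\Xi_R(\kappa,\nu)$.

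Choose $\psi\in L^2(\R^n)$ of norm one whose Fourier transform is supported in a small ball around the origin. We take the ball, depending on $R$, so small that $|P(\Xi+\xi)-P(\Xi)|\le1$ for all $\xi$ in it and for each of our finitely many $\Xi$. Since $|P(\Xi)|\to\infty$, the conclusions of Lemma \ref{freq} hold uniformly for these points $\Xi+\xi$.

We work in the Hilbert space $\mathcal H=L^2(X;L^2(\R^n;\C^l))$. On it $H$ acts in the variable $x$, and $b$ acts as multiplication by $b^\omega(x)$. Let $e=c/|c|$. The map $G\mapsto(\psi G^\omega e)_{\omega\in X}$ is an isometry of $L^2(X)$ into $\mathcal H$ which commutes with multiplication by $b$. Put
$$G^\sharp=\big(\Pi(D)(\psi G^\omega e)\big)_{\omega\in X}.$$
If $l=1$, the projection $\Pi(D)$ is the identity. If the vertex is straight, it changes each of our trigonometric polynomials by $o(1)$ in norm, by part c) of Lemma \ref{freq}. In both cases
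$$\|f^\sharp-b\,(u_T')^\sharp-(\rho_T')^\sharp\|_{\mathcal H}\le\eta+o(1).$$

Let $t$ belong to the interval
$$I_T=\Big[\frac{60}{|c|R^{\lambda_T}},\frac{120}{|c|R^{\lambda_T}}\Big].$$
By Lemma \ref{freq}, $\|tH(u_T')^\sharp\|_{\mathcal H}=o(1)$, uniformly for such $t$. For large $R$ the same lemma shows that $(\rho_T')^\sharp$ lies in the spectral subspace $tH\ge50$, and that its critical part lies in the spectral subspace $tH\le125$. Different characters of $X$ contribute orthogonal vectors, even after a function of $H$ is applied. Therefore
$$\|(tH)^{-1}(\rho_T')^\sharp\|_{\mathcal H}\ge\frac{\|\rho_T^*\|-\eta}{125}-o(1).$$
Apply Lemma \ref{test} with $S=tH$. For large $R$, all $T\in\mathcal T$ and all $t\in I_T$, we obtain
$$\|tH(b+t^2H^2)^{-1}f^\sharp\|_{\mathcal H}\ge\frac{\|\rho_T^*\|}{250}-2\eta-o(1)\ge\frac{\|\rho_T^*\|}{300}.$$
The $\lambda_T$ are distinct and positive, so for large $R$ the intervals $I_T$ are disjoint subsets of $(0,1)$. By part c) of Theorem \ref{model},
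\begin{equation}\label{lower}
\int_X\int_0^1\|\Theta_t^{b^\omega}f^\sharp(\omega)\|^2\,\frac{dt}t\,d\omega\ge\frac{\log2}{300^2}\,2^{N-2}.
\end{equation}

On the other hand, $f^\sharp(\omega)$ has norm at most one and lies in the range of $\Pi(D)$. For large $R$ its Fourier transform is supported where $|P|\ge1$. Hence $f^\sharp(\omega)=P\phi$ for some $\phi\in\dom P$ with $\|\phi\|\le1$. By \eqref{Cb}, the left-hand side of \eqref{lower} is at most $2\sup_{b'\in\mathcal B}C(b')$. As $N$ was arbitrary, this supremum is infinite.
\end{proof}

\section{The Multilinear Expansion}

Coifman, McIntosh and Meyer \cite{CMM} treated Calder\'on's commutators, the Cauchy integral and the square root on the line by expanding a resolvent and bounding the $k$-th term polynomially in $k$. The corresponding terms make sense for any scalar $P$. Put $G_t=(1+t^2H^2)^{-1}$, and let $M_k\in[0,\infty]$ be the least constant such that
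$$\Big(\int_0^1\|tHG_t(VG_t)^kf\|^2\,\frac{dt}t\Big)^{1/2}\le M_k\|V\|_\infty^k\|f\|$$
for all $V\in L^\infty(\R^n)$ and $f\in L^2(\R^n)$. Outside the semi-elliptic class there is no polynomial bound for these constants, nor even a subexponential one.

\begin{corollary}
If $P$ is not semi-elliptic, then $\sum_{k\ge0}(576/577)^{k/2}M_k=\infty$.
\end{corollary}

\begin{proof}
Write $b_*=577(1-V)$. Then $|V|^2\le(576^2+24^2)/577^2=576/577$. With $t'=t/\sqrt{577}$, the Neumann series gives
$$\Theta_t^{b_*}=\frac1{\sqrt{577}}\sum_{k\ge0}t'HG_{t'}(VG_{t'})^k.$$
If the series in the statement converged, Minkowski's inequality would give $C(b_*)<\infty$. This contradicts Theorem \ref{main} and \eqref{criterion}.
\end{proof}

Our coefficients have a large imaginary part. We do not know whether \eqref{kato} holds for $P(D)=D_1D_2$ when $\|a-1\|_\infty$ is sufficiently small.

\end{document}
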